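# The sample complexity of testing histograms, up to a constant factor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A distribution on $[n]$ is a *$k$-histogram* if it is constant on each of at most $k$ intervals partitioning $[n]$. Let $m^*(n,k,\varepsilon)$ be the number of samples needed to distinguish, with probability $2/3$, $k$-histograms from distributions at total variation distance more than $\varepsilon$ from all of them.

**Previous results.** Indyk, Levi and Rubinfeld [1] proved $m^*=\tilde O(\sqrt{nk}/\varepsilon^5)$. Canonne, Diakonikolas, Gouleakis and Rubinfeld [2] improved this to $\tilde O(\sqrt{nk}/\varepsilon^3)$. To my knowledge, the best bounds are those of Canonne, Diakonikolas, Kane and Liu [3]:

$$m^*=O\!\left(\frac{\sqrt n}{\varepsilon^2}+\Big(\frac{\sqrt{nk}}{\varepsilon}\log^{3/2}\frac1\varepsilon+\frac{k}{\varepsilon^2}\log^2\frac1\varepsilon\Big)\log\Big(n\log\frac1\varepsilon\Big)\right),$$

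$$m^*=\Omega\!\left(\frac{\sqrt n}{\varepsilon^2}+\frac{\sqrt{nk}}{\varepsilon\log n}+\frac{k}{\varepsilon^2\log^3 n}\right).$$

We improve both bounds so that they match. Put

$$T_1=\frac{\sqrt n}{\varepsilon^2},\quad T_2=\frac{\sqrt{nk}}{\varepsilon\log 2k},\quad T_3=\frac{k}{\varepsilon^2\log(2+k^2/n+k\varepsilon^2)},\quad T_4=\frac{k}{\varepsilon^2\log^3(2+k^2/n)}.$$

**Theorem 1.** There is an absolute constant $\varepsilon_0>0$ such that, for all $1\le k\le n/2$ and $0<\varepsilon\le\varepsilon_0$,
$$m^*(n,k,\varepsilon)=\Theta(T_1+T_2+T_3+T_4).$$

For $k\le\sqrt n$ this is $\Theta(T_1+T_2)$. For $k\ge n^{0.51}$ it is
$$\Theta\!\left(\frac1{\log k}\Big(\frac{\sqrt{nk}}{\varepsilon}+\frac k{\varepsilon^2}\Big)\right).$$
So all logarithmic factors in the upper bound of [3] can be removed, and in this range a further factor $\log k$ can be saved. The term $T_4$ cannot be dropped: it dominates when $k^2/n=\exp((\log\log k)^{1/4})$ and $k\varepsilon^2=\log k$. The theorem concerns samples only; I make no claim about running time.

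**Borrowed ideas.** Polynomial approximation and moment matching are used as in [3, 4, 5]. Fourier deconvolution is used in [6] to test sparsity of Gaussian means. Splitting elements is from [7], and the Chebyshev approximation of OR is from [8]. Section 5 trades counting accuracy against signal strength, as do the support-size testers of Ferreira Pinto and Harms [9] and Wang [10].

**Conventions.** The constants $c,C$ are absolute. The constants $C_0,C_1,\dots$ are sufficiently large and are chosen separately in each proof. A *batch of rate $m$* is a Poisson process of intensity $mp$, and distinct batches are independent.

Let $D_K(p)$ be the $\ell_1$ distance from $p$ to the step functions with at most $K$ pieces. Taking the positive part and normalizing shows that $D_k(p)\le\varepsilon$ puts $p$ within total variation distance $\varepsilon$ of a $k$-histogram.

A test *certifies* a statement if it accepts every $k$-histogram and rejects every $p$ violating the statement, each with probability $0.9$. Repetition lowers the error to $\delta$ at a cost of a factor $O(\log(1/\delta))$.

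**Proposition A.** With $O(T_1+\dots+T_4)$ samples one can certify $D_K(p)=O(\varepsilon)$, where $K=O(k\log n)$ if $k<n^{1/4}$, and $K=O(k)$ otherwise.

**Proposition B.** Let $K\ge k$. With $O(K/(\varepsilon^2\log 2K))$ samples one can certify that $D_k(p)\le\varepsilon$ or $D_K(p)>\varepsilon/4$.

The upper bound follows by running A with accuracy $c\varepsilon$, and then B. The cost of B is $O(T_1)$ if $k<n^{1/4}$, and $O(T_3)$ otherwise. Sections 3 and 4 prove A, Section 5 proves B, and Section 6 proves the lower bound.

## 2. Tools

Let $\pi_\lambda$ be the $\mathrm{Poi}(\lambda)$ mass function. The Charlier polynomials $\partial_\lambda^i\pi_\lambda/\pi_\lambda$ form an orthogonal basis of $L^2(\pi_\lambda)$, with squared norms $i!/\lambda^i$. Also $\|\partial_\lambda^i\pi_\lambda\|_1\le2^i$.

Write $\operatorname{sinc}u=(\sin u)/u$. Let $\xi$ have density proportional to $\operatorname{sinc}^{402}$, so that $\mathbb E\xi^{400}<\infty$.

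Given $N\sim\mathrm{Poi}(\lambda)$, draw $R\ge0$ with $R^2\sim\chi^2_{2N+1}$. By the Poisson mixture formula for the noncentral chi-square law,
$$R\sim|\sqrt{2\lambda}+Z|,\qquad Z\sim\mathcal N(0,1).\tag{1}$$

**Lemma 2.** From independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$ one can estimate without bias:

(a) $\cos(\alpha\sqrt{\lambda_i})$, by an estimator bounded by $e^{\alpha^2/4}$;

(b) $\mathbb E\,\Psi\big((|\sqrt{2\lambda_i}+\xi_i/\sqrt{t_i}|)_i\big)$, for bounded $\Psi$, numbers $t_i\ge1$ and independent copies $\xi_i$ of $\xi$, by an estimator bounded by $\|\Psi\|_\infty e^{C\sum t_i}$.

*Proof.* For (a), use $e^{\alpha^2/4}\cos(\alpha R_i/\sqrt2)$.

For (b), the function $\alpha\mapsto e^{\alpha^2/2}\,\mathbb Ee^{i\alpha\xi/\sqrt t}$ is even, twice continuously differentiable, and supported in $|\alpha|\le402\sqrt t$. It and its second derivative are bounded by $e^{O(t)}$. Its inverse Fourier transform $\sigma_t$ therefore has $\|\sigma_t\|_1\le e^{Ct}$, and $\sigma_t*\mathcal N(0,1)$ is the law of $\xi/\sqrt t$. Extend $\Psi$ evenly in each variable, convolve it with $\bigotimes_i\sigma_{t_i}$, and evaluate at $(R_i)_i$. ∎

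Put $f=1-\operatorname{sinc}^2$ and
$$F(x,y)=f(\sqrt x-\sqrt y)\,f(\sqrt x+\sqrt y)\in[0,1].$$
Since $f(u)\asymp\min(1,u^2)$ and $1-f(u)\le u^{-2}$, writing $d=\sqrt x-\sqrt y$ gives
$$\min\{1,\ d^2\min(1,x+y)\}\lesssim F\lesssim d^2,\qquad 1-F\le 2/d^2.\tag{2}$$

**Lemma 3.** For $t>0$, $F(t\lambda_1,t\lambda_2)$ has an unbiased estimator $\hat F(N_1,N_2)$ with $|\hat F|\lesssim e^{Ct}$. If $\lambda_1=\lambda_2=\lambda$, then
$$\mathbb E\hat F^2\lesssim\min\big\{t^2e^{Ct},\ (t^2\lambda)^2e^{C(t^2\lambda)^{1/3}},\ t^3\lambda e^{Ct}\big\}.$$

*Proof.* The function $f(a-b)f(a+b)$ is even in each variable and is the Fourier transform of a finite signed measure on $[-4,4]^2$. So $F$ is a signed mixture of the functions $\cos(\alpha\sqrt x)\cos(\beta\sqrt y)$ with $|\alpha|,|\beta|\le4$. Apply Lemma 2(a) and average out the auxiliary randomness.

On the circle $|z-x|=\max(i^2,i\sqrt x)$ we have $|\operatorname{Im}\sqrt z|\le i$. Cauchy's estimate gives
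$$|\partial_x^i\cos(\alpha\sqrt x)|\le (C/\max(i,\sqrt x))^i.$$
Both $F$ and its gradient vanish on the diagonal. Parseval's identity in the Charlier basis thus gives $\mathbb E\hat F^2\lesssim\sum_{i+j\ge2}u_iu_j$, where
$$u_i=\frac1{i!}\Big(\frac{Ct^2\lambda}{\max(i^2,t\lambda)}\Big)^i\le\min\Big\{\frac{(Ct)^i}{i!},\frac{(Ct^2\lambda)^i}{i!^3}\Big\}.$$
Since $\sum_i v^i/i!^3\le e^{3v^{1/3}}$, the first two bounds follow. The third follows from the first if $t\lambda\ge1$, and from the second otherwise. ∎

Our tests check their own variance, using the following observation.

**Lemma 4.** Let $Y_1,Y_2,\dots$ be a finite sequence with $Y_i^2\le V$, such that $Y_i$ and $Y_j$ are independent when $|i-j|>1$. Then either $\operatorname{Var}\sum Y_i=O(V)$, or $\sum Y_i^2>V$ with probability at least $0.99$.

*Proof.* Let $Q=\sum\mathbb EY_i^2$. Then $\operatorname{Var}\sum Y_i\le3Q$ and $\operatorname{Var}\sum Y_i^2\le3VQ$. If $Q\ge CV$, apply Chebyshev's inequality. ∎

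## 3. Proposition A for $k<n^{1/4}$

**Lemma 5.** For even $n$ and any $k$, $O(T_1+T_2+k/\varepsilon^2)$ samples suffice to certify that $\sum_v|p_{2v-1}-p_{2v}|=O(\varepsilon)$ after $O(k)$ terms are deleted.

*Proof.* Let $m=C_1(T_1+T_2+k/\varepsilon^2)$ and $\kappa=k/(\varepsilon^2m)\le1$. Group the pairs into consecutive blocks of $b=\lceil n/m\rceil$ pairs, the last possibly shorter. Draw a pilot batch of rate $m$. If the block of pair $v$ receives $N$ pilot samples, set
$$\mu_v=(1+N)/b,\qquad t_v=\max(\kappa,\sqrt{\kappa/\mu_v})\le t_*:=\sqrt{\kappa b}.$$
For large $C_1$ we have $e^{Ct_*}\le(2k)^{0.01}$.

Let $\lambda_v=mp_{2v-1}$ and $\lambda'_v=mp_{2v}$. Draw a fresh batch and add independent $\mathrm{Poi}(\mu_v)$ variables to both counts of pair $v$. Lemma 3 gives an estimator $\hat\phi_v$ of
$$\phi_v=F\big(t_v(\lambda_v+\mu_v),\,t_v(\lambda_v'+\mu_v)\big).$$
Accept if $\sum\hat\phi_v\le C_2k$ and $\sum\hat\phi_v^2\le C_2k^2$.

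*Soundness.* By Markov's inequality we may assume $\sum\mu_v=O(m)$. By Lemma 4, the test rejects with high probability unless $\sum\phi_v=O(k)$. Since $t_v\min(1,t_v\mu_v)\ge\kappa$, (2) gives
$$\phi_v\gtrsim\min\Big\{1,\frac{\kappa(\lambda_v-\lambda'_v)^2}{\lambda_v+\lambda_v'+\mu_v}\Big\}.$$
Delete the $O(k)$ pairs for which the minimum is $1$. On the rest, Cauchy–Schwarz gives $\sum|\lambda_v-\lambda_v'|\lesssim\sqrt{km/\kappa}=\varepsilon m$.

*Completeness.* Here $\sum\phi_v\le k$, so it suffices to show $\mathbb E\sum\hat\phi_v^2=O(k^2)$. Unequal pairs contribute $O(k^2)$. Given the pilot, an equal pair with $X=\lambda_v/\mu_v$ contributes
$$O\big(\kappa^2(1+X)^2e^{C(1+X)^{1/3}}\big).$$
In a full block on which $p$ is constant, $X\le\Lambda/(1+N)$ with $N\sim\mathrm{Poi}(\Lambda)$. Thus $X\le\Lambda$ always, and $X\le2$ except with probability $e^{-\Lambda/8}$. These blocks contribute $O(n\kappa^2)=O(k^2)$. So do all equal pairs with $X\le1$ or $t_v=\kappa$.

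The remaining equal pairs lie in $O(k)$ runs, each inside one block and with constant rate. By the third bound of Lemma 3, a run of $\ell$ pairs of rate $\lambda$ contributes
$$O\big(t_*^3e^{Ct_*}\,\mathbb E[\ell\lambda/(1+N)]\big)=O(t_*^3e^{Ct_*})=O(k).\qquad∎$$

Now pad $n$ to a power of two. For each $j$, apply Lemma 5 to the distribution induced on the dyadic cells of length $2^j$, with $2k+1$ pieces, accuracy $\varepsilon/(j+1)^2$ and error probability $c/(j+1)^2$. The total cost is
$$O\big(T_1+T_2+k\varepsilon^{-2}\log^6 n\big)=O(T_1+T_2).$$
In the Haar expansion of $p$, the term of sibling cells $A,B$ has $\ell_1$ norm $|p(A)-p(B)|$. Keeping only the constant term and the $O(k\log n)$ deleted terms gives the required step function.

## 4. Proposition A for $k\ge n^{1/4}$

Let $m=C_1(T_1+\dots+T_4)$, $M=k/\varepsilon^2$ and $\kappa=M/m$. We use one statistic for all scales, designed so that each jump is charged only $O(1)$ in total.

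### 4.1 Preprocessing

Let $\hat p$ be the empirical distribution of $m$ samples, and let $\delta=C(\log n)/m$. By Chernoff bounds, with probability $0.99$ every interval $I$ satisfies $\hat p(I)\le2p(I)+\delta$ and $p(I)\le2\hat p(I)+\delta$. Choose a $k$-histogram $q$ with $\hat p(I)\le2q(I)+\delta$ for all $I$, and reject if none exists.

If $p$ is a $k$-histogram, then $\{p>8q\}$ is a union of at most $2k$ intervals. Each has mass at most $6\delta$, because $p(I)\le4q(I)+3\delta$.

Split each element $x$ into $1+\lfloor nq_x\rfloor$ equal consecutive parts, and mix equally with the uniform distribution. If the result is $O(\varepsilon)$-close to a function with $O(k)$ steps, so is the original: undo the mixing and sum over parts.

Call the new distribution $p$. It has at most $2n$ points, each of mass at least $1/(4n)$. In the completeness case it is a $2k$-histogram, and
$$p\{x:p_x>5/n\}=O(k\log n/m).\tag{3}$$

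### 4.2 The test

Take a uniformly shifted dyadic grid. A *pair* $v=(A,B)$ of scale $\ell=2^j$ consists of two adjacent cells of length $\ell$ inside the domain, not necessarily siblings. For $\ell\ge2$, its *children* are the three pairs of scale $\ell/2$ inside it. Define
$$M_\ell=\max(M,\sqrt{Mn/\ell}),\qquad \phi_v=F(M_\ell p(A),M_\ell p(B)),$$
$$G_v=\phi_v\prod_{u\text{ child of }v}(1-\phi_u),\qquad S=\sum_vG_v.$$

Estimate the factors of $G_v$ from four separate batches of rate $m$, using Lemma 3 with $t_\ell=M_\ell/m\le(\log 2k)\cdot O(1/C_1)$. The product $\hat G_v$ is unbiased, and $|\hat G_v|\lesssim k^{0.01}$.

Let $w_\ell=1/\ell$ for $\ell\le n/M$, and $w_\ell=\max(1,n/M)/\ell$ otherwise. Set $V_\ell=C_2(k^{1.75}+k^2\sqrt{w_\ell})$, so that $\sum_\ell\sqrt{V_\ell}=O(k)$. Accept if
$$\sum_v\hat G_v\le C_3k\qquad\text{and}\qquad\sum_{v\text{ of scale }\ell}\hat G_v^2\le V_\ell\ \text{ for every }\ell.$$

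### 4.3 Soundness

By Lemma 4 and the triangle inequality for standard deviations, the test rejects with high probability unless $S=O(k)$. So assume $S=O(k)$.

Put $d_v=\sqrt{p(A)}-\sqrt{p(B)}$. Since $p(A)\ge\ell/(4n)$, (2) gives $\phi_v\ge2c\min(1,Md_v^2)$ for some $c>0$. Partition the domain greedily, from left to right, into maximal intervals $J$ with $\sum_{v\subseteq J}\phi_v\le c$. Each satisfies $\sum_{v\subseteq J}d_v^2\le1/M$.

To count these intervals, mark each pair $v$ independently with probability $\phi_v$. Then $S$ is the expected number of marked pairs with no marked child. Every $J$ but the last, when extended by one point, contains a marked pair with probability at least $1-e^{-c}$. It then contains one with no marked child. The extended intervals share no pairs, so there are $O(S+1)=O(k)$ intervals.

We claim that every interval $J$ satisfies
$$\min_a\sum_{x\in J}(\sqrt{p_x}-a)^2\lesssim\sum_{v\subseteq J}d_v^2.\tag{4}$$
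For a cell $D$, let $a_D=\sqrt{p(D)/|D|}$ and $e(D)^2=\sum_{x\in D}(\sqrt{p_x}-a_D)^2$. Bound squared Hellinger distance by relative entropy, apply the chain rule down the dyadic tree, and bound each binary relative entropy by $\chi^2$. This gives
$$e(D)^2\le\sum_{\text{siblings }A,B\subseteq D}\frac{(p(A)-p(B))^2}{p(A)+p(B)}\le2\sum_{v\subseteq D}d_v^2.$$

Decompose $J$ into maximal cells. Moving outward in either direction from a longest one, $D_0$, their lengths satisfy $|D_0|\ge|D_1|>|D_2|>\cdots$. Let $v_i$ pair $D_i$ with its neighbour of the same length inside $D_{i-1}$. Then
$$\sqrt{|D_i|}\,|a_{D_i}-a_{D_{i-1}}|\le b_i:=|d_{v_i}|+e(D_{i-1}).$$
Hence $\sqrt{|D_i|}\,|a_{D_i}-a_{D_0}|\le\sum_{1\le l\le i}2^{-(i-l)/2}b_l$. Young's convolution inequality yields (4).

Summing (4) over the partition gives a function $h\ge0$ with $O(k)$ steps and $\|\sqrt p-\sqrt h\|_2^2\lesssim k/M=\varepsilon^2$. By Cauchy–Schwarz, $\|p-h\|_1=O(\varepsilon)$.

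### 4.4 Completeness: the mean

We show $\mathbb ES=O(k)$, where the expectation is over the shift. Scale $1$ contributes at most $2k$. For the other scales, view $p$ as a density with jumps at integers, extended by constants beyond its domain.

For an integer $x$, let $Q_1,\dots,Q_4$ be the quarters of $[x,x+4\ell]$. Put $a_i=\sqrt{M_\ell p(Q_i)}$ and $z_\ell(x)=\max a_i-\min a_i$. This interval is a pair of scale $2\ell$ with probability at most $1/(2\ell)$. In that case (2) gives $G_v\lesssim\psi(z_\ell(x))$, where $\psi(z)=\min(z,1/z)$. So it suffices to prove
$$\sum_\ell\frac1\ell\sum_x\psi(z_\ell(x))=O(k).\tag{5}$$

At scale $\ell$, form *clusters* by joining consecutive jumps at distance at most $4\ell$. Over all scales the clusters form a laminar family, so there are $O(k)$ distinct ones.

The number of $x$ for which some $x+i\ell$, $0\le i\le4$, lies in the convex hull of a cluster is at most $5(2k+\sum_{g\le4\ell}g)$. Here $g$ ranges over the distances between consecutive jumps. These positions contribute $O(k)$ to (5).

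At every other position with $z_\ell(x)\neq0$, the interval contains exactly one cluster, which lies inside one quarter. Fix a cluster, with density $\rho$ to its left and $\rho'$ to its right. It accounts for at most $4\ell$ positions at scale $\ell$. We show that it contributes $O(1)$ in total. Let
$$A_\ell=\sqrt{M_\ell\ell}\,|\sqrt\rho-\sqrt{\rho'}|,\qquad\text{so that}\quad A_{2\ell}\ge2^{1/4}A_\ell.$$

*Scales with $A_\ell\ge1$.* If the cluster is in $Q_2$ or $Q_3$, then $z_\ell\ge A_\ell$. If it is in $Q_1$, then $a_2=a_3=a_4=:b$ does not depend on $x$. Moreover $a_1^2$ is affine in $x$, with absolute slope
$$M_\ell|\rho-\rho'|\ge A_\ell\max(b,A_\ell)/\ell.$$
The inequality $z_\ell\le\sqrt{A_\ell}$ forces $|a_1^2-b^2|\le3\sqrt{A_\ell}\max(b,A_\ell)$. It therefore holds for at most $1+6\ell/\sqrt{A_\ell}$ positions. The case of $Q_4$ is symmetric. So the scale contributes $O(1/\ell+A_\ell^{-1/2})$, which sums to $O(1)$.

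*Scales with $A_\ell<1$.* Let $\sigma$ be the integral of $p-\rho$ over the hull of the cluster. Replacing $\rho'$ by $\rho$ changes each $a_i$ by at most $A_\ell$. Hence $|z_\ell-B_\ell|\le2A_\ell$, where
$$B_\ell=\sqrt{M_\ell}\,\big|\sqrt{\rho\ell+\sigma}-\sqrt{\rho\ell}\big|\asymp B'_\ell:=\frac{\sqrt{M_\ell}\,|\sigma|}{\sqrt{\rho\ell+|\sigma|}}.$$
Since $\psi$ is Lipschitz and these $A_\ell$ sum to $O(1)$, it remains to bound $\sum\psi(B'_\ell)$. The sequence $B'_\ell$ decreases geometrically on the range $\ell\le n/M$, and also on the range $\rho\ell\ge|\sigma|$. On the remaining range, $\ell>n/M$ and $(B'_\ell)^2\ge M\rho\ell/2\ge M\ell/(8n)$. Each range contributes $O(1)$, which proves (5).

### 4.5 Completeness: the variance

Consider $\sum\mathbb E\hat G_v^2$ at scale $\ell$. The $O(k)$ pairs containing a jump contribute $O(k^{1.5})$. So do the pairs on which $p$ is constant and larger than $5/n$, by (3) and the third bound of Lemma 3.

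There are at most $2n/\ell$ other pairs.

- If $\ell\le n/M$, then $t^2\lambda\le5\kappa$ for such a pair and for its children. Thus $\mathbb E\hat G_v^2\lesssim\kappa^2e^{C\kappa^{1/3}}$.
- If $\ell>n/M$, then $t\le2\kappa$ for the pair and its children. Thus $\mathbb E\hat G_v^2\lesssim\kappa^2e^{C\kappa}$.

Let $y=k^2/n$ and $y'=k^2/\min(n,M)=\max(y,k\varepsilon^2)$. The terms $T_1,T_4,T_3$ give, respectively, the three bounds in
$$C_1\kappa\le\min\{\sqrt y,\ \log^3(2+y),\ \log(2+2y')\}.$$
Hence $\kappa^2e^{C\kappa^{1/3}}\lesssim y$ and $\kappa^2e^{C\kappa}\lesssim y'$. The total at scale $\ell$ is therefore $O(k^{1.5}+k^2w_\ell)$.

By Markov's inequality, some second-moment check fails with probability only $O(1/C_2)$. Given the shift, $\sum\hat G_v$ has standard deviation $O(k)$. Together with §4.4, this proves completeness, and Proposition A. ∎

## 5. Proof of Proposition B

View $p$ as a density on $[0,n]$. For a function $g$ and an interval $J$, put
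$$\|g\|_J=\sup_{I\subseteq J}\Big|\int_Ig\Big|,\qquad\operatorname{dev}_g(J)=\min_{a\in\mathbb R}\|g-a\|_J,$$
where $I$ ranges over intervals. Let $\nu_g(\tau)$ be the largest number of disjoint open intervals with $\operatorname{dev}_g>\tau$. This is at most the number of jumps of $g$. Adding a step function with $j$ jumps changes it by at most $j$.

### 5.1 Reduction to counting

Let $\tau_s=c_0\varepsilon K^{-1/4}s^{-3/4}$, where $c_0$ is a small absolute constant.

**Lemma 6.** If $D_K(p)\le\varepsilon/4$ and $\nu_p(\tau_s)\le k-2+s$ for every $s\in\{1,16,16^2,\dots\}$ with $s\le K$, then $D_k(p)\le\varepsilon$.

*Proof.* Greedy cutting gives a set $X_s$ of at most $k-2+s$ cut points whose pieces have deviation at most $2\tau_s$. Write $p_Y$ for $p$ averaged on each piece of a cut set $Y$.

For the largest $s$, let $Y_{16s}$ consist of $X_s$ and the jumps of a best $K$-step approximation. Then $\|p-p_{Y_{16s}}\|_1\le\varepsilon/2$. We decrease $s$, maintaining that $|Y_{16s}|\le k-1+32s$ and that its pieces have deviation at most $2\tau_s$.

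To each $y\in Y_{16s}$ associate the half-open interval between the midpoints of its two adjacent pieces. These intervals are disjoint. Keep every $y$ whose interval meets $X_s$. Keep arbitrary further points to obtain $Y_s\subseteq Y_{16s}$ of size $\min(|Y_{16s}|,k-2+s)$.

Consider a merged piece $I_1\cup\dots\cup I_l$. The interval $J$ between the midpoints of $I_1$ and $I_l$ avoids $X_s$, so $\|p-a\|_J\le2\tau_s$ for some $a$. Since $J$ contains half of $I_1$, the best constant $a_1$ for $I_1$ satisfies $|a-a_1||I_1|/2\le4\tau_s$. Thus $p-a$ has norm at most $6\tau_s$ on the other half of $I_1$, and likewise for $I_l$. The merged piece has deviation at most $14\tau_s\le2\tau_{s/16}$, which maintains the invariant.

Only $O(s)$ old pieces take part in merges, so $\|p_{Y_{16s}}-p_{Y_s}\|_1=O(s\tau_s)$. These errors sum to $O(c_0\varepsilon)$. Hence $h=p_{Y_1}$ has at most $k$ pieces and is $\varepsilon$-close to $p$. By averaging over $u\in(0,1)$, some function $x\mapsto h(x-u)$ is a $k$-step approximation on $[n]$ with no larger error. ∎

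Fix $s\le K$, and write $\gamma=s/K$ and $\tau=\tau_s$. We show that $O(m)$ samples, where
$$m=C_1\gamma^{0.1}K/(\varepsilon^2\log2K),$$
distinguish the following two cases:

- **(Y)** $p$ is a $k$-histogram.
- **(N)** $D_K(p)\le\varepsilon$, and there are $k-1+s$ disjoint open intervals, called *witnesses*, of deviation more than $\tau$.

Running this test for each $s$ in Lemma 6, with error probability $c\gamma$, proves Proposition B.

**Small $s$.** Unions of $s$ intervals have VC dimension $2s$. By the VC inequality, $O(1/(s\tau^2))=O(\gamma^{1/2}K/\varepsilon^2)$ samples estimate all their masses within $s\tau/5$. Accept if some $k$-histogram $q$ fits these estimates within $s\tau/5$.

In case (N), at least $s$ witnesses contain no jump of $q$. Each contains an interval on which the masses of $p$ and $q$ differ by more than $\tau$. At least half of these differences have the same sign, so $q$ does not fit.

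This settles $s\le K^{0.9}$, and also bounded $K$. From now on $s>K^{0.9}$ and $K$ is large. We choose a constant $C_2$ first, then $C_1$, then the threshold for $K$. The plan is to estimate the count in short random windows and add the results.

### 5.2 Windows

Extend $p$ by density $1$ on $[-1,0]$ and $[n,n+1]$. Its total mass is now $3$, and it has at most two more jumps. Let $w_0=C_2/s$, and let $r$ be the least power of two with $r\ge C_2\gamma^{-1/8}w_0/\tau$. Then $r\ge C_2$, and
$$\gamma^{-0.27}\frac{r}{m\tau}+\frac{r^2}{mw_0}=O_{C_2}\Big(\frac{\log K}{C_1}\Big).\tag{6}$$

Let $\eta=\min(1,mw_0/r)$, and draw a pilot batch of rate $m'=\eta r/w_0\le m$. A *gap* is the interval between consecutive pilot points. A *window* is a union of $r$ consecutive gaps.

We want windows of mass about $w_0$. When $\eta<1$ these may be rare, so we reweight. Give a window $W$ the weight $\omega_W=g(p(W))/Z$, where
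$$g(w)=\begin{cases}1&\eta=1,\\ \operatorname{sinc}^{4r}\sqrt{w/w_0}&\eta<1,\end{cases}$$
and $Z$ is chosen so that
$$\chi(dw)=\frac{m'^{\,r+1}w^re^{-m'w}g(w)}{Z\,(r-1)!}\,dw$$
is a probability measure on $(0,\infty)$.

In quantile coordinates the pilot is a homogeneous Poisson process on $[0,3]$. So the weighted intensity of windows $[u,u+w]\subseteq[0,3]$ is $du\,\chi(dw)/w$. Given the endpoints, the $r-1$ interior points are independent and uniform.

Under $\chi$, the variable $x=w/w_0$ has density proportional to $H(x)^r$, where $0\le H(x)\le\min(x,1/x)$ and $H\ge c$ on $[1,2]$. Splitting the integral at $c/2$ and $2/c$ shows that $\mathbb Ex^q=O(1)$ for $|q|\le200$.

Call a gap *heavy* if its mass exceeds $\tau/16$. We obtain three facts.

- **(W1)** The windows containing a fixed point have expected total weight at most $1$. For a point of $[0,n]$ it is at least $\chi(w\le1)=1-O(w_0^2)$.
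- **(W2)** $\mathbb E\sum_W\omega_W\big(1+(p(W)/w_0)^{200}\big)=O(1/w_0)=O(s/C_2)$.
- **(W3)** The windows in which a fixed point lies in a heavy gap have expected total weight $O(\gamma/C_2)$.

For (W3), one of the two intervals of mass $\tau/32$ adjacent to the point must lie in the window and contain no pilot point. This has probability at most $2e^{-(r-1)\tau/(32w)}\lesssim(w/(r\tau))^8$.

If $\eta=1$, then $\omega_W=1/r$ is known, and we set $\hat\omega_W=1/r$.

If $\eta<1$, then $Z\ge(c\eta)^{r+1}$ and $r/\eta=r^2/(mw_0)$. Also, $g$ is an average of functions $\cos(\alpha\sqrt{w/w_0})$ with $|\alpha|\le4r$. By Lemma 2(a) and (6), a fresh batch of rate $m$ gives unbiased estimators with $|\hat\omega_W|\le e^{O(r/\eta)}\le K^{0.01}$. In this case $r\le\log K$ and $m\le K\log K$.

### 5.3 An ideal score for each window

Arrange the gaps of $W$ as the leaves of a complete binary tree, with the root at level $0$. For an internal node $v$ with children $A,B$, put
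$$h_v=\frac{1_A}{|A|}-\frac{1_B}{|B|},\qquad\theta_v=\theta(A,B)=\frac{|B|p(A)-|A|p(B)}{|A|+|B|}.$$
Let $\bar p$ be $p$ averaged on each gap. On $W$, it equals a constant plus $\sum_v\theta_vh_v$.

Set $\delta_j=c_1\tau2^{-0.01j}$, where $c_1$ is chosen so that $6\sum_{j\ge0}\delta_j\le\tau/8$. Level $j$ gets its own batch, of rate $m_j=m2^{-0.01j}$. Put
$$\Lambda=r/(c_1^2m\tau),\qquad t_j=\Lambda2^{-0.95j}.$$
Call a level of internal nodes *direct* if $t_j\le1$, and *virtual* otherwise. For each child $A$ of a node at level $j$, define
$$\tilde p(A)=\Big(\sqrt{p(A)}+\zeta_A\big/\sqrt{2m_j\max(1,t_j)}\Big)^2,$$
with independent noises $\zeta_A$.

On direct levels $\zeta_A$ is standard normal, and the tester observes $\tilde p(A)$ by (1). On virtual levels $\zeta_A$ is a copy of $\xi$. These values are not observed, but Lemma 2(b) estimates expectations of functions of them.

Compute $\tilde\theta_v$ from $\tilde p$, and let $y_v=\tilde\theta_v\,1[|\tilde\theta_v|>2\delta_j]$. Call $v$ *faulty* if one of its two mass estimates errs by more than $\delta_j$. If $v$ is not faulty, then $|y_v-\theta_v|\le3\delta_j$, and $y_v\ne0$ implies $|\theta_v|>\delta_j$.

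To bound the number of faults, let $U=2^jp(A)/w_0$. Since $m_jt_j=r\tau2^{-0.98j}/\delta_j^2$ and $r\tau\ge\max(w_0,2^j\delta_j)$,
$$|\tilde p(A)-p(A)|\le\delta_j2^{-0.01j}(U+2\zeta_A^2).$$
The ratio $p(A)/p(W)$ has a Beta law, which gives $\mathbb E[U^{200}\mid p(W)]\lesssim(p(W)/w_0)^{200}$. So a node at level $j$ is faulty with probability $O\big(4^{-j}(1+(p(W)/w_0)^{200})\big)$. By (W2), the expected weighted number of faulty nodes is $O(s/C_2)$.

For a node $u$, let $\nu_u(y)$ be the count $\nu(\tau/4)$ of the function $\sum_vy_vh_v$ restricted to $u$. It depends only on the $y_v$ with $v\subseteq u$. Let $\nu^{(i)}$ be the sum of $\nu_u$ over the nodes at level $i$. Then
$$\nu^{(0)}-2^i\le\nu^{(i)}\le\nu^{(0)}\le r,$$
and changing one coordinate of $y$ changes any of these counts by at most $3$.

Let $j_0$ be the least integer with $2^{-0.19j_0}\le\gamma/C_2$. A virtual level $j\ge j_0$ is *deep*. A deep level *overflows* if it has more than $2^{j/4}$ nonzero coordinates. Let $j^*$ be the largest overflowing level, or $0$ if there is none. The score of $W$ is
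$$\Phi_W=\nu^{(\lceil j^*/20\rceil)}(y).$$

**Lemma 7.** There are random variables $e_W\ge0$ with $\mathbb E\sum_W\omega_We_W=O(s/C_2)$ such that:

- in case (Y), $\Phi_W\le\#\{\text{jumps in }W\}+e_W$;
- in case (N), $\Phi_W\ge\#\{\text{witnesses starting in }W\}-e_W$.

*Proof.* Replace each faulty $y_v$ by $\theta_v$. This changes $\nu^{(0)}$ by at most $3$ per fault. The resulting function is, up to an additive constant, within $\tau/8$ of $\bar p$ in $\|\cdot\|_W$.

In case (Y), let $p'$ be $p$ averaged on the heavy gaps only. Then $\|\bar p-p'\|_W\le\tau/8$, so the corrected count is at most the number of jumps of $p'$ in $W$. This exceeds the number of jumps of $p$ in $W$ by at most the number of them lying in heavy gaps. Apply (W3) to the $O(K)$ jumps.

In case (N), each witness can be split into intervals $A,B$ with $|\theta(A,B)|>\tau/2$; to see this, take $a$ to be the average density in the definition of deviation. Fix these splits. If none of the three endpoints lies in a heavy gap, replacing $p$ by $\bar p$ changes $\theta(A,B)$ by at most $\tau/8$. Since $|\theta(A,B)|\le\operatorname{dev}(A\cup B)$, such a witness inside $W$ has deviation more than $\tau/4$ for the corrected function. The loss from heavy gaps is bounded by (W3). At most one witness starts in $W$ and leaves it, and this loss is bounded by (W2).

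It remains to bound the loss from overflow, which satisfies
$$\nu^{(0)}-\Phi_W\le\sum_{j\ge j_0}2\cdot2^{-0.2j}\,\#\{v\text{ at level }j:y_v\neq0\}.$$
Let $h$ be a $(K+2)$-step function with $\|p-h\|_1\le\varepsilon$. A nonfaulty node with $y_v\ne0$ either contains a jump of $h$ or has $\int_v|p-h|>\delta_j$. By (W1), the expected weighted number of such nodes at level $j$ is at most $K+2+\varepsilon/\delta_j=O(K2^{0.01j})$. Their total contribution is $O(K2^{-0.19j_0})=O(s/C_2)$. ∎

### 5.4 Estimating the score

Condition on the pilot and on all direct measurements. Let $\Phi^0_W\in[0,r]$ be $\nu^{(0)}$ evaluated with all virtual coordinates set to zero. The tester knows this number.

**Lemma 8.** There is an estimator $Y_W$, using only samples in $W$, such that $|Y_W-\Phi_W^0|\le K^{0.01}$ and the conditional means of $Y_W$ and $\Phi_W$ differ by at most an absolute constant.

*Proof.* We may assume $\Lambda>1$, since otherwise no level is virtual and $\Phi_W=\Phi_W^0$. There are $O(\Lambda^2)$ virtual nodes.

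For a function $\Psi$ of the virtual coordinates, define
$$\operatorname{cost}(\Psi)=\inf\sum_S\|\Psi_S\|_\infty\exp\Big(2C\sum_{v\in S}t_{\operatorname{level}(v)}\Big).$$
The infimum is over decompositions $\Psi=\sum_S\Psi_S$ in which $\Psi_S$ depends only on the coordinates in $S$. Cost is subadditive and submultiplicative.

The sets measured at one level are disjoint, and different levels use different batches. So Lemma 2(b) gives an unbiased estimator of $\mathbb E\Psi$ bounded by $2\operatorname{cost}(\Psi)$. By (6), it suffices to find $\tilde\Phi$ with
$$\|\tilde\Phi-\Phi_W\|_\infty=O(1),\qquad\operatorname{cost}(\tilde\Phi-\Phi^0_W)\le\exp\big(O_{C_2}(\Lambda\gamma^{-0.27})\big).\tag{7}$$

*Approximating the support.* A *pattern* $E$ at a deep level $j$ is either a set of at most $2^{j/4}$ nodes of that level, or the symbol "overflow". Let $I_E(y)$ indicate that this level has support $E$, or that it overflows, respectively.

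For any $\beta\in(0,1/2)$, a rescaled Chebyshev polynomial $P$ of degree $O(2^{j/2}\log(1/\beta))$ has $P(0)=1$ and $|P|\le\beta$ on $[1,2^j]$. For a set pattern $E$, put
$$\tilde I_E=\prod_{v\in E}1[y_v\ne0]\cdot P\big(\#\{v\notin E\text{ at level }j:y_v\neq0\}\big).$$
Define $\tilde I_{\rm overflow}$ so that $\sum_E\tilde I_E=1$. There are $\exp(O(j2^{j/4}))$ patterns, so degree $O(j2^{3j/4})$ suffices to ensure
$$\sum_E|\tilde I_E-I_E|\le4^{-j}.\tag{8}$$

For a set pattern, $\tilde I_E$ is a polynomial of this degree in $2^j$ bits, bounded by $1$ on the cube. Its Fourier–Walsh expansion has $\exp(O(j^22^{3j/4}))$ terms, with coefficients of absolute value at most $1$. Since $t_j>1$,
$$\sum_E\operatorname{cost}(\tilde I_E)\le\exp\big(O(j^22^{3j/4}t_j)\big)=\exp\big(O(\Lambda j^22^{-0.2j})\big).\tag{9}$$

*Approximating the score.* Let $\mathbf E=(E_j)$ assign a pattern to each deep level. Let $j^*$ be the largest level assigned "overflow", or $0$. Define $\Phi_{\mathbf E}(y)$ by zeroing the coordinates outside $E_j$ at every deep level $j>j^*$, and then evaluating $\nu^{(i)}$ with $i=\lceil j^*/20\rceil$. Then $\Phi_W=\sum_{\mathbf E}\Phi_{\mathbf E}\prod_jI_{E_j}$, and we set
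$$\tilde\Phi=\sum_{\mathbf E}\Phi_{\mathbf E}\prod_j\tilde I_{E_j}.$$

Changing $E_j$ alone changes $\Phi_{\mathbf E}(y)$ by $O(2^j)$. Indeed, nothing changes if a larger level is assigned "overflow". Otherwise only coordinates at levels at most $j$ are affected, and $i\le j$ both before and after.

Replace $I$ by $\tilde I$ one level at a time. Using (8) and $\sum_E(\tilde I_E-I_E)=0$, we get
$$|\tilde\Phi-\Phi_W|\le\prod_j(1+4^{-j})\sum_j4^{-j}\,O(2^j)=O(1).$$

*Bounding the cost.* Expand $\nu^{(i)}=\sum_u\nu_u$, and subtract from each term its value at zero virtual coordinates. This writes $\Phi_{\mathbf E}-\Phi_W^0$ as a constant plus one term for each node $u$ at level $i$. There are $O(\Lambda^2)$ summands, each of size $O(\Lambda^2)$. The term of $u$ depends on three groups of virtual coordinates:

- those at levels $j<j_0$, whose $t_j$ sum to $O(\Lambda2^{j_0/20})=O_{C_2}(\Lambda\gamma^{-0.27})$;
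- those in $E_j$ for $j>j^*$, whose $t_j$ sum to at most $\sum_j2^{j/4}t_j=O(\Lambda)$;
- those inside $u$ at levels $j\le j^*$, whose $t_j$ sum to at most $\sum_{j\le j^*}2^{j-i}t_j=O(\Lambda)$.

Finally, $\tilde\Phi-\Phi_W^0=\sum_{\mathbf E}(\Phi_{\mathbf E}-\Phi^0_W)\prod_j\tilde I_{E_j}$, and the product of the bounds (9) is $e^{O(\Lambda)}$. This proves (7). ∎

### 5.5 The decision

Accept if $\hat S=\sum_W\hat\omega_WY_W\le k+s/2$. Each window uses its own auxiliary randomness. Given the pilot and the direct measurements, each summand is independent of all but fewer than $2r$ others. By (W2), the bias in Lemma 8 can be absorbed into $e_W$.

*Case $\eta=1$.* With probability $0.99$ there are $O(r/w_0)$ windows, and each padding interval contains at least $r$ pilot points. Every point of $[0,n]$ is then covered with weight exactly $1$.

By Lemma 7 and Markov's inequality, with probability $0.98$ the conditional mean of $\hat S$ is at most $k+s/4$ in case (Y), and at least $k+3s/4$ in case (N). The conditional variance is $O((r/w_0)\cdot r\cdot K^{0.02}/r^2)=o(s^2)$.

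*Case $\eta<1$.* By (W1) and Lemma 7, the same two bounds hold for $\mathbb E\hat S$, because $Kw_0^2=o(1)$. Each summand is bounded by $K^{0.03}$. So the variance given the pilot has expectation $O(mrK^{0.06})$.

Adding one pilot point changes $\mathbb E[\hat S\mid\text{pilot}]$ by $O(rK^{0.03})$. The Poisson Poincaré inequality [11] bounds the variance of a functional by the integral, against the intensity, of its expected squared change when one point is added. Hence $\operatorname{Var}\hat S=O(mr^2K^{0.06})=o(s^2)$.

In both cases Chebyshev's inequality finishes the proof of Proposition B. ∎

## 6. The lower bound

We construct instances at distance $\Omega(\varepsilon)$ for $\varepsilon\le1/2$. Rescaling $\varepsilon$ then gives the theorem.

### 6.1 Matching moments

Fix integers $2k\le n_0\le n$ and $d\ge2$. Let $\beta=C_0\varepsilon\sqrt{n_0/k}$ and
$$I=\begin{cases}[1-d\beta,\,1+d\beta]&\beta\le1/d,\\ [0,\,2d^2\beta^2]&1/d<\beta<1,\\ [0,\,2d^2\beta]&\beta\ge1.\end{cases}$$
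Put $R=\max_{x\in I}|x-1|\ge\beta$ and $b(x)=1+x/\max(1,\beta)$.

**Claim.** If $\deg P\le d$ and $|P|\le b$ on $I$, then $P(z)=O(1)$ for complex $z$ with $|z-1|\le\beta$.

We use Bernstein's ellipse bound in the following form. A polynomial of degree at most $d$, bounded by $1$ on $[u,v]$, is $O(1)$ within distance $O\big(\sqrt{(x-u)(v-x)}/d+(v-u)/d^2\big)$ of any $x\in[u,v]$.

In the first case, apply this to $P$ at $x=1$. In the other cases, write $P(x)=P(0)+xQ(x)$. In the second case $|Q|\le5$ on $[1/2,2d^2\beta^2]$, and we apply the bound at $x=1$. In the third case $|Q|\le3/\beta$ on $[\beta,2d^2\beta]$, and we apply it at $x=\beta$. This proves the claim.

Let $\mathcal U$ be the uniform law on $[1-\varepsilon,1+\varepsilon]$. For such $P$, Cauchy's estimate for $P''$ gives $|\int P\,d\mathcal U-P(1)|\lesssim\varepsilon^2/\beta^2$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on $I$ that agrees with $\mathcal U-\delta_1$ on polynomials of degree at most $d$ and satisfies
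$$\int b\,d|\sigma|\le\alpha:=\frac{Ck}{C_0^2n_0}.$$
In particular, its positive and negative parts have equal mass, and $\int x\,d|\sigma|\le1$. Define the probability measures
$$\rho_0=\frac{\delta_1+\sigma_+}{1+\sigma_+(I)},\qquad\rho_1=\frac{\mathcal U+\sigma_-}{1+\sigma_+(I)}.$$
Let $\Delta_i=\int(x-1)^i\,d(\rho_1-\rho_0)$. Then $\Delta_i=0$ for $i\le d$, and $|\Delta_i|\le\varepsilon^i+\alpha R^i\lesssim(k/n_0)R^i$ for $i>d$.

### 6.2 The instances

Draw $X_1,\dots,X_{n_0}$ independently from $\rho_0$ or from $\rho_1$. Let $p$ be proportional to $X$, padded with zeros. By Markov's inequality, $\sum X_i\asymp n_0$ with probability $0.99$ under either law.

Under $\rho_0$, with probability $0.99$ at most $k/4$ coordinates differ from $1$. Then $p$ is a $k$-histogram, provided $k\ge4$.

Under $\rho_1$, with probability $0.99$ at most $n_0/4$ indices satisfy $|X_i-X_{i+1}|<c\varepsilon$. Any $k$-step function takes equal values at $i$ and $i+1$ for at least $n_0-k\ge n_0/2$ indices $i<n_0$. Hence $p$ is $\Omega(\varepsilon)$-far from every $k$-histogram.

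Observe independent counts $\mathrm{Poi}(\mu X_i)$. If their laws under the two priors are within total variation distance $0.01$, the usual de-Poissonization shows that $\Omega(\mu n_0)$ samples are necessary.

Let $P_0,P_1$ be the two laws of one count. Taylor expansion gives
$$P_1-P_0=\sum_i\frac{\mu^i\Delta_i}{i!}\,\partial^i\pi_\mu.$$
Also $P_0\ge\pi_\mu/2$. By the facts at the start of Section 2,
$$\|P_1-P_0\|_1\le\sum_i\frac{(2\mu)^i|\Delta_i|}{i!},\qquad\chi^2(P_1\|P_0)\le2\sum_i\frac{\mu^i\Delta_i^2}{i!}.\tag{10}$$
It suffices that one of these be at most $c/n_0$. So the lower bound $\Omega(\mu n_0)$ holds under either of the following conditions:

- **(a)** $\mu R\le d/20$ and $k2^{-d}\le c$;
- **(b)** $\mu R^2\le d/10$ and $(k^2/n_0)2^{-d}\le c$.

### 6.3 Choice of parameters

**The term $T_1$.** This is the standard uniformity bound. Use $n_0=n$ and simply $\rho_0=\delta_1$, $\rho_1=\mathcal U$. With $\mu=c/(\varepsilon^2\sqrt n)$, (10) gives $n\chi^2=O(c^2)$. For $k\le3$ this term dominates the others, so assume $k\ge4$ below.

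**The term $T_3$.** Let $d=\lceil C_1\log(2+k^2/n+k\varepsilon^2)\rceil$ and $n_1=\lfloor k/(C_0\varepsilon d)^2\rfloor$. Take $\mu=c/(d\beta^2)$, so that $\mu n_0\asymp T_3$ for any choice of $n_0$.

- If $n_1\ge2k$, take $n_0=\min(n,n_1)$. Then $\beta\le1/d$, $R=d\beta$, and $k^2/n_0\le k^2/n+2C_0^2k\varepsilon^2d^2$. Condition (b) holds.
- Otherwise take $n_0=2k$. Then $\beta>1/d$, $R\le2d^2\beta^2$, and $k\le2C_0^2k\varepsilon^2d^2$. Condition (a) holds.

**The terms $T_2$ and $T_4$.** Take $n_0=n$. If $\beta<1$, then $\varepsilon^2<k/n$, and both terms are $O(T_3)$. Otherwise $R\le2d^2\beta$, and we make two choices.

- With $d=\lceil C_1\log2k\rceil$ and $\mu=c/(d\beta)$, condition (a) holds and $\mu n\asymp T_2$.
- With $d=\lceil C_1\log(2+k^2/n)\rceil$ and $\mu=c/(d^3\beta^2)$, condition (b) holds and $\mu n\asymp T_4$.

This completes the proof of Theorem 1. ∎
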